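\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\hY}{\hat{Y}}
\newcommand{\hy}{\hat{y}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Quantum periodicity for arbitrary boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the coefficients, and in particular all the boundary conditions, for which the quantum $T$-system of a pair of Dynkin diagrams is periodic, whatever the period. The proof rests on a presentation, by Verma relations, of the group generated by the rescalings of all the clusters of a quantum cluster algebra.
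\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The $T$-system of type $A_n\times A_\ell$ \cite{KNS} is the recurrence
$$T_{a,b}(u-1)T_{a,b}(u+1)=T_{a-1,b}(u)T_{a+1,b}(u)+T_{a,b-1}(u)T_{a,b+1}(u)$$
in the rectangle $1\le a\le n$, $1\le b\le \ell$. When all boundary values are $1$, its solutions are periodic. This is an instance of a phenomenon discovered by Zamolodchikov \cite{Z}. It was established for the rectangle in \cite{V,He} and for all pairs of Dynkin diagrams by Keller \cite{K} (see also \cite{IIKNS,IIKKN}). Galashin and Pylyavskyy \cite{GP} and Chin \cite{C1} then classified the periodic bipartite systems, and Chin \cite{C2} showed that they are all half-periodic.

Hernandez \cite{H} proved the half-periodicity of the quantum $T$-system of type $A_n\times A_\ell$ for a particular spiral boundary condition, by solving it in terms of $q,t$-characters. Spiral conditions, like the wall conditions of Henriques \cite{He}, are special: they turn the $T$-system into a sequence of mutations in one cluster algebra. For coefficients of this kind, classical and quantum periodicity up to monomial factors follow from the unit case, in all types, by \cite{FZ,BZ,N}. For other coefficients this argument does not apply, and the Laurent property fails in general. Such deformations have been studied in special families, mostly of small rank and mostly for their integrability \cite{CGM,HK,HKM}. To our knowledge no general criterion for their periodicity has been given.

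In this paper we give such a criterion for quantum $T$-systems. It is necessary and sufficient, and it covers all the types above, arbitrary time-dependent coefficients and all periods. We attach to the coefficients a word in a group defined by Verma relations. Up to an explicit monomial condition, the system is periodic exactly when the coefficients are periodic and this word is trivial (Theorem \ref{main}). It turns out that half-periodicity forces the coefficients to be of cluster type, but that Zamolodchikov periodicity does not: it allows defects on any set of compatible cluster variables, and on no other set (Theorem \ref{short}). For the rectangle we list all half-periodic boundary conditions (Corollary \ref{rect}); the condition of \cite{H} is one of them. The half-periodicity of the unit system is an input of our proof, and we do not give formulas in terms of $q,t$-characters.

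The main tool, Theorem \ref{pres}, is a result on quantum cluster algebras with no finiteness assumption. Several ideas in it come from elsewhere. The relations are those of the geometric crystals of Berenstein and Kazhdan \cite{BK}, which Kuroki \cite{Ku} quantized using Chevalley generators. Adding tau functions to recover a cluster algebra is the Laurentification of \cite{HK}. Mutations were described by blow-ups in \cite{GHK}, and Weyl groups acting on divisor classes by exchanging blown-up points appear in \cite{S,Zh}. Our Coxeter diagrams with legs are modelled on the star-shaped diagrams of \cite{CB}.

Section \ref{statements} contains the statements and examples. Section \ref{reminders} collects what we need on quantum cluster algebras. In Section \ref{relations} we find all relations between rescalings of clusters, and in Section \ref{proofs} we deduce the periodicity results.

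\section{Quantum periodicity with coefficients}\label{statements}

\subsection{Quantum $T$-systems}

Let $V=V_0\sqcup V_1$ be a finite set, and let $\Gamma,\Delta$ be two commuting $V\times V$ matrices of non-negative integers. We assume that:
\begin{itemize}
\item their supports are disjoint and lie in $(V_0\times V_1)\cup(V_1\times V_0)$, and $\Gamma+\Delta$ is non-zero and indecomposable;
\item $(\kappa_v\Gamma_{vw})$ and $(\kappa_v\Delta_{vw})$ are symmetric, for some positive integers $\kappa_v$;
\item $2-\Gamma$ and $2-\Delta$ are Cartan matrices of finite type.
\end{itemize}
Two Dynkin diagrams with Cartan matrices $C,C'$ give the example $\Gamma=(2-C)\otimes 1$, $\Delta=1\otimes(2-C')$. We leave out only the elementary pair $A_1\times A_1$, for which $\Gamma=\Delta=0$.

The left Perron vector $\rho$ of $\Gamma+\Delta$ is an eigenvector of both matrices. Hence the components of $\Gamma$ have a common Coxeter number $h$, those of $\Delta$ have a common Coxeter number $h'$, and the eigenvalues are $2\cos(\pi/h)$ and $2\cos(\pi/h')$. We read the index of $V_u$ modulo $2$ and set
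$$N=h+h',\qquad \Lambda=\{(v,u)\in V\times\ZZ \mid v\in V_u\}.$$
The unit $T$-system on $\Lambda$ is
$$T_v(u-1)T_v(u+1)=\prod_w T_w(u)^{\Gamma_{wv}}+\prod_w T_w(u)^{\Delta_{wv}}.$$
By \cite[Theorem 1.1]{C2} (see \cite{IIKKN} for simply-laced pairs), there is an automorphism $\sigma$ of $(\Gamma,\Delta)$ with $\sigma^2=1$ such that its generic solution is invariant under
$$\eta(v,u)=(\sigma v,u+N).$$
Invariance under $\eta$ is half-periodicity, and invariance under $\eta^2$ is Zamolodchikov periodicity.

Let $\kk$ be an algebraically closed field of characteristic $0$; it may contain formal parameters. Consider a quantum torus over $\kk[t^{\pm1/2}]$ with generators $X_v$ ($v\in V$) and $\F_1,\dots,\F_f$. Let $(K_t,*)$ be its skew field of fractions. The bar involution is the $\kk$-linear anti-automorphism which fixes the generators and inverts $t^{1/2}$. A product of quasi-commuting bar-invariant elements written without $*$ is a \emph{commutative monomial}: it is normalized by the power of $t^{1/2}$ which makes it bar-invariant. Let $\PP\simeq\kk^*\times\ZZ^f$ be the group of non-zero scalar multiples of commutative monomials in the $\F_j$.

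Choose coefficients $p_v^\pm(u)\in\PP$ for $(v,u+1)\in\Lambda$. The \emph{quantum $T$-system} asks for bar-invariant elements $T_v(u)\in K_t$, $(v,u)\in\Lambda$, with $T_v(u)=X_v$ for $u\in\{0,1\}$ and
\begin{equation}\label{T}
T_v(u-1)*T_v(u+1)\in t^{\ZZ/2}p_v^+(u)\prod_w T_w(u)^{\Gamma_{wv}}+t^{\ZZ/2}p_v^-(u)\prod_w T_w(u)^{\Delta_{wv}}.
\end{equation}
For $(v,u+1)\in\Lambda$ we put
$$Y_v(u)=\frac{p_v^+(u)}{p_v^-(u)}\prod_w T_w(u)^{\Gamma_{wv}-\Delta_{wv}},$$
and for $(v,u)\in\Lambda$ we define the \emph{defect}
$$Z_v(u)=\frac{p_v^+(u-1)\,p_v^+(u+1)}{\prod_w p_w^+(u)^{\Delta_{wv}}}\cdot\frac{\prod_w p_w^-(u)^{\Gamma_{wv}}}{p_v^-(u-1)\,p_v^-(u+1)}.$$
At $t=1$, relation \eqref{T} and $\Gamma\Delta=\Delta\Gamma$ give the deformed $Y$-system
\begin{equation}\label{Y}
Y_v(u-1)Y_v(u+1)=Z_v(u)\prod_w\frac{(1+Y_w(u))^{\Gamma_{wv}}}{(1+Y_w(u)^{-1})^{\Delta_{wv}}}.
\end{equation}
The coefficients of cluster type are those with $Z=1$.

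As always in the quantum setting, the commutation rules have to be compatible with the system. We take the following as part of the definition.
\begin{itemize}
\item[(Q1)] Let $Y_v=Y_v(1)$ for $v\in V_0$ and $Y_v=Y_v(0)^{-1}$ for $v\in V_1$. Then $Y_v*X_v=t^{\kappa_v}X_v*Y_v$, and $Y_v$ commutes with the other generators.
\item[(Q2)] The defects belong to $\kk^*$.
\end{itemize}

\begin{rem}
Condition (Q1) is the compatibility condition of \cite{BZ}. Mutations preserve compatibility, so by \eqref{Y} its analogue holds at all times exactly when the defects are central. Central monomials in the $\F_j$ can be adjoined to $\kk$, which gives (Q2). Every function $Z:\Lambda\to\kk^*$ occurs: start from principal coefficients and multiply the $p_v^+(u)$ by scalars chosen recursively in $u$.
\end{rem}

\subsection{The periodicity criterion}

For $\xi=(v_0,u_0)\in\Lambda$, let $d(\xi,\cdot)$ be the solution of the tropical system
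$$d_v(u-1)+d_v(u+1)=\max\Big(\sum_w\Gamma_{wv}d_w(u),\ \sum_w\Delta_{wv}d_w(u)\Big)$$
which is $-1$ at $\xi$ and $0$ at the other points with $u\in\{u_0,u_0+1\}$. This is the compatibility degree of Section \ref{degree}. Like $\kappa$, it descends to the finite set $S=\Lambda/\langle\eta\rangle$. For $x,y\in S$, the number $d^\vee(x,y)=d(x,y)\kappa_x/\kappa_y$ is an integer.

Let $G(S)$ be the group with generators $e_x^a$ ($x\in S$, $a\in\kk^*$) and the following relations. First, $e_x^ae_x^b=e_x^{ab}$. Next, when $(d^\vee(x,y),d^\vee(y,x))$ is $(0,0)$, $(1,1)$, $(1,2)$ or $(1,3)$, we impose the respective \emph{Verma relation}
\begin{equation}\label{verma}
\begin{aligned}
e_x^ae_y^b&=e_y^be_x^a,\\
e_x^ae_y^{ab}e_x^b&=e_y^be_x^{ab}e_y^a,\\
e_x^ae_y^{a^2b}e_x^{ab}e_y^b&=e_y^be_x^{ab}e_y^{a^2b}e_x^a,\\
e_x^ae_y^{a^3b}e_x^{a^2b}e_y^{a^3b^2}e_x^{ab}e_y^b&=e_y^be_x^{ab}e_y^{a^3b^2}e_x^{a^2b}e_y^{a^3b}e_x^a.
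\end{aligned}
\end{equation}
For $k\ge1$ we set
$$\Pi_k=\prod_{u=1}^{kN}\ \prod_{v\in V_u}e_{(v,u)}^{Z_v(u)}\in G(S),$$
where $u$ increases from left to right. Factors with the same $u$ commute.

Finally, define $M_v(u)\in\PP$ by $M_v(u)=1$ for $u\in\{0,1\}$ and
$$M_v(u-1)M_v(u+1)=\begin{cases}p_v^+(u)\prod_wM_w(u)^{\Gamma_{wv}}&\text{if }u\equiv1,\dots,h \pmod N,\\ p_v^-(u)\prod_wM_w(u)^{\Delta_{wv}}&\text{otherwise.}\end{cases}$$

\begin{thm}\label{main}
The quantum $T$-system has a unique solution. An equality $T(\xi)=T(\xi')$ implies $\xi'\in\eta^\ZZ\xi$, so the only possible periods are the powers of $\eta$. For $k\ge1$:
\begin{enumerate}
\item $Y\circ\eta^k=Y$ if and only if $Z\circ\eta^k=Z$ and $\Pi_k=1$.
\item $T\circ\eta^k=T$ if and only if $p^\pm\circ\eta^k=p^\pm$, $\Pi_k=1$, and $M_v(u)=1$ for $u\in\{kN,kN+1\}$.
\end{enumerate}
The same statements hold for the specialization of the solution at $t=1$.
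\end{thm}

Proposition \ref{word} decides whether $\Pi_k=1$ by a computation in a Coxeter group. For the two classical periods the answer is explicit.

\begin{thm}\label{short}
\begin{enumerate}
\item Assume $Z\circ\eta=Z$. Then $\Pi_1=1$ if and only if $Z=1$. If some defect is not a root of unity, then $\Pi_k\neq1$ for all $k$.
\item Assume $Z\circ\eta^2=Z$. Then $\Pi_2=1$ if and only if $Z\circ\eta=Z^{-1}$ and $d(x,y)=0$ for any two distinct classes $x,y\in S$ on which $Z\ne1$.
\end{enumerate}
\end{thm}

\begin{ex}
In type $A_n\times A_1$, the set $S$ consists of the diagonals of an $(n+3)$-gon, and for $x\ne y$ we have $d(x,y)=1$ or $0$ according as they cross or not. The defects for which $Y$ is $2N$-periodic form a union of $n$-dimensional tori, one for each triangulation. Only their common point $Z=1$ is of cluster type.
\end{ex}

\begin{ex}
In type $A_2\times A_1$, the system \eqref{Y} reads $Y(u-1)Y(u+1)=Z(u)(1+Y(u))$, and $\eta$ is the shift by $5$. Let $Z$ be $15$-periodic, with values $a,ab,b,a^{-1},(ab)^{-1},b^{-1}$ at $u=1,3,6,8,11,13$ and value $1$ at the other residues. Then $\Pi_3=1$ by the second Verma relation. For $a=2$, $b=3$ and $Y(0)=Y(1)=1$, the values $Y(0),\dots,Y(16)$ are
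$$1,\ 1,\ 4,\ 5,\ 9,\ 2,\ \tfrac13,\ 2,\ 9,\ \tfrac52,\ \tfrac7{18},\ \tfrac59,\ \tfrac23,\ 3,\ 2,\ 1,\ 1.$$
\end{ex}

\begin{rem}
The criterion does not extend to commutative systems which admit no quantization satisfying (Q1). In type $A_3\times A_1$, take the right-hand sides $T_2+a$, $T_1T_3+1$ and $T_2+a^{-1}$. A direct computation shows that $T_2$ and $T_1T_3$ are $6$-periodic, and it follows that $T$ is $12$-periodic. Yet $Z_1(u)=a^{-2}$ for all $u$. Here $Y_1/Y_3$ is a scalar, which (Q1) forbids.
\end{rem}

\subsection{Boundary conditions in type $A_n\times A_\ell$}

Here $h=n+1$, $h'=\ell+1$ and $\sigma(a,b)=(h-a,h'-b)$. Choose arbitrary boundary values in $\PP$, subject to (Q1) and (Q2). The coefficient $p^+_{a,b}(u)$ is the product of the boundary values among the $T_{a\pm1,b}(u)$, and $p^-_{a,b}(u)$ is the product of those among the $T_{a,b\pm1}(u)$.

\begin{cor}\label{rect}
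The following conditions together imply $T_{a,b}(u)=T_{h-a,h'-b}(u+N)$ on $\Lambda$. If $n,\ell\ge2$, they are also necessary.
\begin{enumerate}
\item[(a)] The boundary values are invariant under $\eta$.
\item[(b)] Values in $\PP$ can be assigned to the four corners so that
\begin{align*}
T_{a,b}(u-1)T_{a,b}(u+1)&=T_{a,b-1}(u)T_{a,b+1}(u)&&(a\in\{0,h\},\ 1\le b\le\ell),\\
T_{a,b}(u-1)T_{a,b}(u+1)&=T_{a-1,b}(u)T_{a+1,b}(u)&&(b\in\{0,h'\},\ 1\le a\le n).
\end{align*}
\item[(c)] For $(a,b,u)\in\Lambda$ with $u\in\{0,1\}$,
$$T_{0,b}(u+a)\,T_{h,b}(u+h-a)=T_{a,0}(u-b)\,T_{a,h'}(u-h'+b).$$
\end{enumerate}
\end{cor}

\begin{ex}
Parametrize the perimeter by $\vartheta\in\ZZ/2N\ZZ$, where $\vartheta=b$, $h'+a$, $N+h'-b$, $-a$ at $(0,b)$, $(a,h')$, $(h,b)$, $(a,0)$ respectively. A spiral condition is $T=F(u-\vartheta)$ with $F$ of period $2N$. Conditions (a) and (b) are clear, and both sides of (c) equal $F(u+a-b)F(u-a+b-2h')$. In \cite{H}, $F(2j-2)=\F_j$ for $1\le j\le n$ and $F=1$ at the other residues. The quantum torus used there is that of a quantum seed (see \cite{Bi}). So (Q1) holds, up to $t\mapsto t^{-1}$, once the initial values are moved to $u\in\{0,1\}$ by the $T$-system. We recover the periodicity theorem of \cite{H} for $(n,\ell)\neq(1,1)$.
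\end{ex}

\section{Quantum cluster algebras}\label{reminders}

In this section and the next, we work with any quantum cluster algebra of rank $r$ whose $r\times r$ exchange matrix $B$ has no zero row.

\subsection{Seeds and mutations}

We follow \cite{BZ}. A quantum seed $\Sigma$ in $K_t$ has mutable variables $X_1,\dots,X_r$, frozen variables $X_{r+1},\dots,X_{r+f}$, and commutative monomials $\hY_k=\prod_iX_i^{b_{ik}}$ for $k\le r$. Compatibility means that $\hY_k*X_k=t^{\kappa_k}X_k*\hY_k$ with $\kappa_k>0$, and that $\hY_k$ commutes with the other $X_i$. It implies that $(b_{ik})$ has rank $r$ and that $\kappa_ib_{ik}=-\kappa_kb_{ki}$ for $i,k\le r$. It is preserved by the mutation $\mu_k$, which replaces $X_k$ by
\begin{equation}\label{mutX}
X_k'=\Big(X_k^{-1}\prod_iX_i^{[-b_{ik}]_+}\Big)*(1+t^{-\kappa_k/2}\hY_k).
\end{equation}
Lower case letters denote specializations at $t=1$, which lie in a commutative field $K$. We have $\hy_k'=\hy_k^{-1}$ and, by \cite[Proposition 3.9]{FZ},
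\begin{equation}\label{mutY}
\hy_j'=\hy_j\,\hy_k^{[b_{kj}]_+}(1+\hy_k)^{-b_{kj}}\qquad(j\ne k).
\end{equation}
So the field $K^Y=\kk(\hy_1,\dots,\hy_r)$ does not depend on the seed.

\subsection{The compatibility degree}\label{degree}

Cluster variables are understood to be mutable. We use the following facts, valid for all skew-symmetrizable cluster algebras of geometric type.

\begin{thm}\label{known}
\begin{enumerate}
\item \textup{\cite{GSV}, \cite[Theorem 6.1]{BZ}.} A seed is determined by its cluster, and a quantum seed is determined by its specialization at $t=1$.
\item \textup{\cite{CL}.} The seeds containing a cluster variable $x$ form a connected subgraph of the exchange graph. The exponent $d(x,y)$ of $x$ in the denominator of a cluster variable $y$ is the same in all these seeds. We have $d(x,x)=-1$. For $y\ne x$ we have $d(x,y)\ge0$, with equality if and only if $x$ and $y$ lie in a common cluster.
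\end{enumerate}
\end{thm}

A real valuation of $K$, trivial on $\kk$, is \emph{monomial} if its value on a Laurent polynomial in the $x_i$ is the minimum of its values on the terms. Equivalently, the initial forms of the $x_i$ are algebraically independent. This property is preserved by \eqref{mutX}, so it does not depend on the seed. An example is the order of vanishing $\ord_x$ along $x=0$ in a seed containing $x$. It satisfies $\ord_x(y)=-d(x,y)$.

Fix $x$. For a seed $\Sigma$ and $i\le r$, put $\delta_i=\ord_x(x_i)$. Under $\mu_k$ we have
\begin{equation}\label{trop}
\delta_k'=-\delta_k+\min\Big(\sum_{i\le r}[b_{ik}]_+\delta_i,\ \sum_{i\le r}[-b_{ik}]_+\delta_i\Big).
\end{equation}
Hence $d$ does not depend on the frozen part of the matrix. By Theorem \ref{known}(2), neither do the equalities between cluster variables.

Put $\kappa_x=\kappa_j$ if $x$ occupies the position $j$ in some seed. Put $d^\vee(x,y)=d(x,y)\kappa_x/\kappa_y$ and $\delta_i^\vee=\delta_i\kappa_x/\kappa_i$. The vector $\delta^\vee$ obeys \eqref{trop} with $b_{ik}$ replaced by $-b_{ki}$. Both rules preserve the set of primitive integer vectors. So $\delta$ and $\delta^\vee$ are always primitive, which also shows that $\kappa_x$ is well defined. We attach to $x$ and $\Sigma$ the monomial
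$$z_x=\prod_{i\le r}\hy_i^{\,\delta_i^\vee},$$
and use the same letter for the corresponding commutative monomial in the $\hY_i$. From \eqref{mutY} and the rule for $\delta^\vee$ we get, under $\mu_k$,
\begin{equation}\label{mutz}
z_x'=z_x\,\hy_k^{[\beta]_+}(1+\hy_k)^{-\beta},\qquad \beta=\sum_jb_{kj}\delta_j^\vee=-\frac{\kappa_x}{\kappa_k}\ord_x(\hy_k).
\end{equation}
If $x=x_i$, then $z_x=\hy_i$. It follows that $\ord_x(z_x)=0$ in every seed.

\subsection{Rescalings}\label{resc}

A \emph{rescaling} of $\Sigma$ is a $\kk(t^{1/2})$-automorphism of $K_t$ which multiplies each variable of $\Sigma$, mutable or frozen, by an element of $\kk^*$. Let $\G$ be the group generated by the rescalings of all seeds. It commutes with the bar involution.

Each quantum cluster specializes to an algebraically independent family. So the $(t^{1/2}-1)$-adic valuation of $K_t$ can be computed in any seed, and rescalings preserve it. Therefore $\G$ acts on $K$. This action preserves $K^Y$ and fixes every monomial valuation.

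A rescaling of $\Sigma$ which fixes $\hY_k$ is also a rescaling of $\mu_k\Sigma$, and it multiplies $\hY_j$ and $\hY_j'$ by the same scalar. Hence the group $H$ of rescalings which fix all the $\hY_j$ does not depend on the seed, and it is central in $\G$.

Let $x=x_i$ belong to $\Sigma$ and let $a\in\kk^*$. Since $(b_{ik})$ has rank $r$, there is a rescaling $\phi_x^a$ of $\Sigma$ which multiplies $\hY_i$ by $a$ and fixes the other $\hY_j$. It is unique modulo $H$. By Theorem \ref{known}(2) it has the same description in every seed containing $x$. In such a seed, for every cluster variable $y$,
\begin{equation}\label{phiz}
\phi_x^a(z_y)=a^{-d^\vee(y,x)}z_y.
\end{equation}

\section{Relations between rescalings}\label{relations}

The definition of $G(S)$ makes sense for any set $S$ of cluster variables. This section is devoted to the following result.

\begin{thm}\label{pres}
The assignment $e_x^a\mapsto\phi_x^a$ defines a morphism $G(S)\to\G/H$, and the resulting action of $G(S)$ on $K^Y$ is faithful. In particular, if $S$ is the set of all cluster variables, then $G(S)\simeq\G/H$.
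\end{thm}

\subsection{Verma relations}

\begin{prop}\label{hold}
The $\phi_x^a$ satisfy the defining relations of $G(S)$ modulo $H$.
\end{prop}

\begin{proof}
Only \eqref{verma} needs a proof. Let $x\neq y$ with $d(x,y)d(y,x)=0,1,2$ or $3$, and let $m=2,3,4$ or $6$ accordingly. Define the \emph{$x$-move} on triples by
$$(g,c_x,c_y)\longmapsto\big(g\phi_x^{c_x},\ c_x^{-1},\ c_yc_x^{d^\vee(y,x)}\big),$$
and the $y$-move symmetrically. Relation \eqref{verma} says that $2m$ alternating moves, starting from $(1,a,b)$, end with $g\in H$.

We may take for $a,b$ indeterminates, and work over an algebraic closure $\kk'$ of $\kk(a,b)$. Indeed, the factors of the rescalings can be chosen to be Laurent monomials in suitable roots of $a$ and $b$. These roots can then be specialized in $\kk^*$, one after the other, as was done for $t^{1/2}$ in Section \ref{resc}.

\emph{Step 1: an enlarged seed.} Fix a seed $\Sigma_0$. Adjoin to its quantum torus four generators $a,b,\tau_x,\tau_y$. They commute with the old generators and with each other, except that
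$$a*\tau_x=t^{\kappa_x}\tau_x*a,\qquad b*\tau_y=t^{\kappa_y}\tau_y*b.$$
We define a seed of rank $r+2$. Its frozen variables are the old ones together with $a,b$. Its mutable variables are
$$\tilde X_i=X_i\,\tau_x^{d(x,x_i)}\tau_y^{d(y,x_i)}\quad(i\le r),\qquad\tau_x,\qquad\tau_y,$$
and the corresponding $\hY$-variables are $\hY_i$, $az_x$, $bz_y$. Since $z_x*X_i=t^{-\kappa_xd(x,x_i)}X_i*z_x$, this seed is compatible.

Now consider any seed of this enlarged cluster algebra, with mutable variables labelled again $\tilde X_i,\tau_x,\tau_y$. Let $\Sigma=(X_i,\hY_k)$ be a seed of the original algebra. We say that the enlarged seed \emph{lies over} $(\Sigma;g,c_x,c_y)$ if:
\begin{enumerate}
\item[(i)] for $i\le r$, the element $U_i=\tilde X_i\tau_x^{-d(x,x_i)}\tau_y^{-d(y,x_i)}$ belongs to $K_t(a,b)$ and is a $\kk'$-multiple of $g(X_i)$;
\item[(ii)] its $\hY$-variables are $g(\hY_k)$, $c_xg(z_x)$, $c_yg(z_y)$.
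\end{enumerate}
The initial enlarged seed lies over $(\Sigma_0;1,a,b)$.

\emph{Step 2: mutations.} If an enlarged seed lies over $(\Sigma;g,c_x,c_y)$, then its mutation at $k\le r$ lies over $(\mu_k\Sigma;g,c_x,c_y)$. Indeed, by (i), the exponents of $\tilde X_i,\tau_x,\tau_y$ in $g(\hY_k)$ are $b_{ik},\ord_x(\hy_k),\ord_y(\hy_k)$. Apply \eqref{mutX} to $\tilde X_k$, and express the monomial factor through the $U_i$, $\tau_x$, $\tau_y$. By \eqref{trop}, the exponent of $\tau_x$ in it is
$$\delta_k-\sum_i[-b_{ik}]_+\delta_i+[-\ord_x(\hy_k)]_+=-\delta_k',$$
and similarly for $\tau_y$. As $\tau_x$ and $\tau_y$ commute with $g(\hY_k)$, the new $U_k$ equals
$$\Big(U_k^{-1}\prod_iU_i^{[-b_{ik}]_+}\Big)*\big(1+t^{-\kappa_k/2}g(\hY_k)\big)$$
up to a monomial in $a,b$, where $U_i=X_i$ for $i>r$. This proves (i). Condition (ii) compares multiples of commutative monomials in one cluster, so it can be checked at $t=1$. There it follows from \eqref{mutY} and \eqref{mutz}, because the exponent of $\tilde X_k$ in $c_xg(z_x)$ is $\beta$.

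\emph{Step 3: relabellings.} Suppose that $x=x_i$ belongs to $\Sigma$, and exchange the labels of $\tilde X_i$ and $\tau_x$. No $U_j$ changes, since $d(x,x_i)=-1$ and $d(x,x_j)=0$ for $j\neq i$. The variables $g(\hY_i)$ and $c_xg(z_x)=c_xg(\hY_i)$ are exchanged. By \eqref{phiz}, the relabelled seed lies over $\Sigma$ and the $x$-move of $(g,c_x,c_y)$.

\emph{Step 4: the loop closes.} By Steps 2 and 3 we can perform the $2m$ moves and come back to $\Sigma_0$. We obtain an enlarged seed lying over $\Sigma_0$ and the final triple $(g,c_x,c_y)$.

Specialize at $t=1$, and let $\nu$ be the order of vanishing along one of the mutable variables of the initial enlarged seed. Its restriction to $K(a,b)$ is monomial and trivial on $\kk(a,b)$. So it extends to a monomial valuation over $\kk'$, which is invariant under rescalings. By (i), $\nu(U_i)=\nu(x_i)$ at every stage. The pair $(\nu(\tau_x),\nu(\tau_y))$ changes only in Step 3, where the $x$-move acts by
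$$\nu(\tau_x)\longmapsto\nu(x)-\nu(\tau_x)+d(y,x)\,\nu(\tau_y),$$
and the $y$-move acts symmetrically. These two affine reflections of the plane have a common fixed point, since $d(x,y)d(y,x)\ne4$. Their product therefore has order $m$.

So each final variable has the same valuation as the initial variable with the same label. By Theorem \ref{known}(2), a cluster variable on which $\nu$ is positive is the one defining $\nu$. Hence the initial and final labelled clusters coincide at $t=1$. By Theorem \ref{known}(1) the quantum seeds coincide. Now (i) and (ii) say that $g\in H$.
\end{proof}

\subsection{Words and paths}

To prove faithfulness we may assume that $S$ is finite. Fix $R\ge1$. Let $W$ be the Coxeter group with generators $s_{x,j}$ ($x\in S$, $0\le j<R$) and the following relations. The product $s_{x,j}s_{x,j+1}$ has order $3$. For $x\neq y$, the product $s_{x,0}s_{y,0}$ has order $2,3,4,6$ or $\infty$ according as $d(x,y)d(y,x)$ is $0,1,2,3$ or larger. All other pairs commute. Let $L=\prod_xL_x$, where $L_x$ is generated by the $s_{x,j}$ with $j\ge1$.

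A \emph{configuration} is an array $c=(c_{x,j})_{x\in S,\,0\le j\le R}$ of elements of $\kk^*$ with $c_{x,0}=1$. For $j\ge1$, the generator $s_{x,j}$ acts by exchanging $c_{x,j}$ and $c_{x,j+1}$. The generator $s_{x,0}$ replaces $a=c_{x,1}$ by $a^{-1}$, and multiplies every other $c_{y,j}$ with $j\ge1$ by $a^{d^\vee(y,x)}$. In the row $x$, this amounts to exchanging $c_{x,0}$ and $c_{x,1}$ and then dividing by $a$. In the coordinates $c_{x,j+1}/c_{x,j}$ we recognize the action of a Weyl group on the characters of its root lattice. So these rules define an action of $W$.

A \emph{path} is a starting configuration together with a sequence of generators, applied in turn. Its \emph{product} is the product of these generators in $W$. Its \emph{label} in $G(S)$ is the ordered product of the $e_x^a$ over its steps $s_{x,0}$, where $a$ is the current value of $c_{x,1}$. The path is \emph{regular} if $c_{x,j}\ne c_{x,j+1}$ whenever $s_{x,j}$ is applied.

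\begin{lem}\label{paths}
\begin{enumerate}
\item A word $e_{x_1}^{a_1}\cdots e_{x_R}^{a_R}$ with all $a_i\ne1$ is, letter by letter, the label of a regular path.
\item The label of a path depends only on its starting configuration and its product.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For each $i$, start with $c_{x_i,i}=a_i\prod_{j<i}a_j^{-d^\vee(x_i,x_j)}$, and fill in the other entries arbitrarily. After the first $i-1$ letters have been produced, the value of this entry is $a_i$. Move it to position $1$ using $L_{x_i}$, and apply $s_{x_i,0}$. Finally delete the irregular steps, which change neither the configuration nor the label.

(2) We check that the Coxeter relations preserve labels. Those inside $L$ involve no letter. The relation $s_{x,0}^2=1$ gives $e_x^ae_x^{1/a}=1$. A generator of $L$ which commutes with $s_{x,0}$ does not change $c_{x,1}$. The braid relation between $s_{x,0}$ and $s_{x,1}$ gives $e_x^ae_x^b=e_x^{ab}$. The braid relation between $s_{x,0}$ and $s_{y,0}$ gives \eqref{verma}.
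\end{proof}

Theorem \ref{pres} follows from Proposition \ref{hold}, Lemma \ref{paths}(1) and the next statement.

\begin{prop}\label{word}
For a regular path with product $w$ and label $e$, the following are equivalent: \textup{(a)} $w\in L$; \textup{(b)} $e=1$; \textup{(c)} $e$ acts trivially on $K^Y$.
\end{prop}

Lemma \ref{paths}(2) gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. To prove (c)$\Rightarrow$(a), we will read off $w$ from an action on divisor classes.

\subsection{Exceptional valuations}

Until the end of this section we work at $t=1$. The action of $\phi_x^a$ on $K^Y$ depends only on $B$, so we may use principal coefficients. Then, in every seed, the $\hy_k$ are part of a basis of the lattice of Laurent monomials. Indeed this holds initially, and a mutation multiplies $(b_{ik})$ on both sides by unimodular matrices.

Fix a cluster variable $x$ and a seed $\Sigma$. As $\delta$ and $\delta^\vee$ are primitive, the lattice of Laurent monomials of $\Sigma$ has a basis $\theta,z_x,q_1,q_2,\dots$ with $\ord_x\theta=1$ and $\ord_xq_i=0$. The monomials of non-negative order span the ring $A=\kk[\theta,z_x^{\pm1},q_i^{\pm1}]$.

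For $c\in\kk^*$ and $l\ge1$, let $\nu^\Sigma_{x,c,l}$ be the valuation of $K$ which is trivial on $\kk(q_1,q_2,\dots)$ and monomial in the coordinates $\theta$ and $1+cz_x$, with respective weights $l$ and $1$. Let $(\mathcal O,\mathfrak m)$ be the localization of $A$ at the prime $(\theta,1+cz_x)$. The elements of $\mathcal O$ of valuation at least $e$ form the ideal $\sum_{li+j\ge e}\theta^i\mathfrak m^j$. So this valuation depends only on $\mathcal O$, on the ideal $\theta\mathcal O$ and on $l$.

\begin{lem}\label{indep}
\begin{enumerate}
\item For $l\ge1$, put $\nu_{x,c,l}=\nu^\Sigma_{x,c,l+1}$ if $c=1$ and $x\in\Sigma$, and $\nu_{x,c,l}=\nu^\Sigma_{x,c,l}$ otherwise. This does not depend on $\Sigma$.
\item The valuation $\nu_x=\nu^\Sigma_{x,1,1}$ is the same for all seeds $\Sigma$ containing $x$.
\item Let $\V$ consist of the valuations of the prime divisors of the torus of $\Sigma$, together with the $\nu_x$ for $x\in\Sigma$. This set does not depend on $\Sigma$.
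\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma'=\mu_k\Sigma$. Choose $\varepsilon=\pm1$ with $\ord_x(\hy_k^\varepsilon)\ge0$, and put $F=1+\hy_k^\varepsilon\in A\cap A'$. By \eqref{mutX} and \eqref{trop}, each Laurent monomial of $\Sigma'$ is a Laurent monomial of $\Sigma$ of the same order times a power of $F$, and conversely. So $A[F^{-1}]=A'[F^{-1}]$, and $\theta,\theta'$ generate the same ideal of this ring. By \eqref{mutz}, $z_x'=z_xF^{-\beta}$, where either $\beta=0$ or $F\equiv1$ modulo $\theta$. So $z_x'\equiv z_x$ modulo $\theta$. Consequently $\nu^\Sigma_{x,c,l}=\nu^{\Sigma'}_{x,c,l}$, unless $F\in(\theta,1+cz_x)$.

This exception requires $\ord_x(\hy_k)=0$ and that $1+cz_x$ divides $1+\hy_k$. That is, $c=1$ and $z_x=\hy_k^{\pm1}$. The latter means that $\pm\delta$ is the $k$-th basis vector, that is, $x\in\{x_k,x_k'\}$. By symmetry let $x=x_k$. Then $z_x'=z_x=\hy_k$, and we can take $\theta=x_k$, $\theta'=\theta/(1+z_x)$ and $q_i'=q_i$. Hence $\nu^\Sigma_{x,1,l+1}=\nu^{\Sigma'}_{x,1,l}$ for $l\ge1$, and $\nu^\Sigma_{x,1,1}$ is the valuation of the prime divisor $1+\hy_k=0$ in the torus of $\Sigma'$.

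This proves (1), and also (2) by Theorem \ref{known}(2). The tori of $\Sigma$ and $\Sigma'$ are isomorphic outside their divisors $1+\hy_k=0$, whose valuations are $\nu_{x_k'}$ and $\nu_{x_k}$ respectively. This proves (3).
\end{proof}

We call the $\nu_{x,c,l}$ \emph{exceptional}.

\begin{lem}\label{distinct}
The restriction of $\nu_{x,c,l}$ to $K^Y$ determines $(x,c,l)$, and differs from the restriction of every element of $\V$.
\end{lem}

\begin{proof}
Take a seed $\Sigma$ with $x=x_i$, and write our valuation as $\nu=\nu^\Sigma_{x,c,l_0}$. Then $\nu(1+c\hy_i)=1$, and the numbers $\nu(\hy_j)=l_0b_{ij}$ are not all zero. Let $\nu'$ be exceptional or in $\V$, with the same restriction. It does not come from a divisor of the torus of $\Sigma$, so $\nu'=\nu^\Sigma_{y,c',l'}$ for some $y,c',l'$. From $\nu'(1+c\hy_i)>0$ we get, as in the previous proof, $z_y=\hy_i^{\pm1}$ and $c'=c^{\pm1}$. Then $\nu'(\hy_j)=\pm l'b_{ij}$. So the sign is $+$ and $l'=l_0$, whence $y=x$ and $c'=c$. Finally $(c,l_0)\ne(1,1)$, so $\nu'$ is not the element $\nu_x$ of $\V$.
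\end{proof}

By \eqref{phiz}, if $x\in\Sigma$, then for every $y$ we have
\begin{equation}\label{move}
\nu^\Sigma_{y,c,l}\circ\phi_x^a=\nu^\Sigma_{y,\,ca^{d^\vee(y,x)},\,l}.
\end{equation}
In particular $\phi_x^a$ permutes $\V\setminus\{\nu_x\}$. For $y\ne x$, formula \eqref{move} also holds without the superscripts, because $d^\vee(y,x)=0$ when $y\in\Sigma$.

\subsection{Divisor classes}

Let $c$ be a configuration. For $x\in S$ and $0\le j\le R$, take a seed $\Sigma$ containing $x$ and set
$$P_{x,j}=\nu^\Sigma_{x,c_{x,j},l},\qquad l=\#\{0\le i\le j\mid c_{x,i}=c_{x,j}\}.$$
Thus $P_{x,0}=\nu_x$, and the $P_{x,j}$ with $j\ge1$ are distinct exceptional valuations. Let $\V_c$ be the union of $\V$ and of these valuations. For $F\in K^*$, put $\dv F=\sum_{\nu\in\V_c}\nu(F)\,\nu$. Let $\mathrm{Cl}_c$ be the free abelian group on $\V_c$ modulo these divisors.

Consider the divisors
$$D_{x,j}=\sum_{i\ge j,\ c_{x,i}=c_{x,j}}P_{x,i},\qquad \omega_{x,j}=\sum_{i>j}D_{x,i},$$
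so that $\omega_{x,R}=0$. Counting multiplicities gives
\begin{equation}\label{omega}
\omega_{x,0}=\sum_{\nu_{x,b,l}\in\V_c}l\,\nu_{x,b,l}.
\end{equation}
The $\omega_{x,j}$ with $j<R$ form a basis of the span of the exceptional valuations of $\V_c$. They remain independent in $\mathrm{Cl}_c$. Indeed, a function on which all the valuations of $\V$ vanish is a scalar times a frozen monomial, so its divisor is zero. We use this basis to identify their span with a lattice $\Omega$ independent of $c$.

Since $\nu^\Sigma_{y,b,l}(x)=-l\,d(y,x)$, a computation in a seed containing $x$ gives
\begin{equation}\label{divx}
\dv x=D_{x,0}+\omega_{x,0}-\sum_{y\in S\setminus\{x\}}d(y,x)\,\omega_{y,0}.
\end{equation}

\begin{proof}[End of the proof of Proposition \ref{word}]
Consider a regular step $s_{x,j}$ from $c$ to $c'$. Put $\phi=\phi_x^{c_{x,1}}$ if $j=0$, and $\phi=1$ otherwise. The step exchanges two distinct adjacent entries of a row, so it preserves the order among equal entries. By \eqref{move}, the map $\nu\mapsto\nu\circ\phi$ is therefore a bijection $\V_c\to\V_{c'}$. It exchanges $P_{x,j}$ and $P_{x,j+1}$, and preserves the indices of the other exceptional valuations. It acts in the same way on $D_{x,j}$, $D_{x,j+1}$ and the other $D_{y,i}$ with $i\geq1$. It sends $\dv F$ to $\dv\phi^{-1}(F)$, so it induces an isomorphism $\mathrm{Cl}_c\to\mathrm{Cl}_{c'}$.

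By \eqref{divx}, this isomorphism preserves $\Omega$. It fixes all the basis vectors except $\omega_{x,j}$, and
\begin{align*}
\omega_{x,j}&\longmapsto-\omega_{x,j}+\omega_{x,j-1}+\omega_{x,j+1}&&\text{if }j\ge1,\\
\omega_{x,0}&\longmapsto-\omega_{x,0}+\omega_{x,1}+\sum_{y\ne x}d(y,x)\,\omega_{y,0}&&\text{if }j=0.
\end{align*}
These are the simple reflections on the dual of the coroot lattice of a generalized Cartan matrix with Weyl group $W$, the $\omega_{x,j}$ being the fundamental weights.

Let $g$ be the product of the $\phi$ along the path, and assume that $g$ is trivial on $K^Y$. By Lemma \ref{distinct}, the bijection $\nu\mapsto\nu\circ g$ and its inverse fix every exceptional valuation in their domains. By \eqref{omega}, $w$ fixes the dominant weight $\lambda=\sum_x\omega_{x,0}$.

The stabilizer of $\lambda$ is $L$, by the usual argument. If $ws$ is shorter than $w$ and $\alpha^\vee$ is the coroot of $s$, then $0\le\langle\lambda,\alpha^\vee\rangle=\langle\lambda,w\alpha^\vee\rangle\le0$. So $s\in L$ and $ws$ fixes $\lambda$, and we conclude by induction on the length. Thus $w\in L$.
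\end{proof}

\section{Proof of the periodicity criterion}\label{proofs}

We return to the setting of Section \ref{statements}. By (Q1), the $X_v$, the $\F_j$ and the $Y_v$ stripped of their scalar factors form a quantum seed $\Sigma_1$. Its exchange matrix is $b_{wv}=(-1)^i(\Gamma_{wv}-\Delta_{wv})$ for $v\in V_i$, which has no zero row. Define $\Sigma_u$ for $u\in\ZZ$ by requiring that $\Sigma_{u+1}$ be the mutation of $\Sigma_u$ at all the vertices of $V_{u-1}$. As $\Gamma\Delta=\Delta\Gamma$, each step changes $B$ into $-B$.

We denote the mutable variables of $\Sigma_u$ by $X(v,u-1)$ for $v\in V_{u-1}$ and $X(w,u)$ for $w\in V_u$. Their specializations $x(\xi)$ solve a $T$-system with $Z=1$. By \eqref{trop}, the two definitions of $d$ agree. The half-periodicity of the unit system and Section \ref{degree} show that $X\circ\eta=X$, and that $\Sigma_{u+N}$ is $\Sigma_u$ relabelled by $\sigma$.

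Let $g_0$ be a rescaling of $\Sigma_1$ with $g_0(\hY_v)=Y_v$ for all $v$. Define $g_u\in\G$ for $u\in\ZZ$ by
\begin{equation}\label{gu}
g_u=g_{u-1}\prod_{w\in V_u}\phi_{x(w,u)}^{Z_w(u)}.
\end{equation}

\begin{lem}\label{solve}
The system \eqref{T} has a unique solution. For all $u$, the automorphism $g_{u-1}$ sends the $\hY$-variables of $\Sigma_u$ to $Y_v(u)$ $(v\in V_{u-1})$ and $Y_w(u-1)^{-1}$ $(w\in V_u)$. It sends its mutable variables to $T_v(u-1)$ and $T_w(u)$, up to factors in $\PP$.
\end{lem}

\begin{proof}
The assertions hold for $u=1$; assume them for $u$. Then the $T_v(u-1)$, $T_w(u)$ and $\F_j$ generate a quantum torus. By \eqref{T}, $T_v(u+1)$ is a sum of two independent bar-invariant monomials in it, multiplied by powers of $t^{1/2}$. Bar-invariance holds exactly when both powers are trivial. So
$$T_v(u+1)=\Big(p_v^-(u)\,T_v(u-1)^{-1}\prod_wT_w(u)^{\Delta_{wv}}\Big)*\big(1+t^{-\kappa_v/2}Y_v(u)\big).$$
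By \eqref{gu}, $g_u$ sends the $\hY$-variables of $\Sigma_u$ to $Y_v(u)$ and $Z_w(u)Y_w(u-1)^{-1}$. On the variables of $\Sigma_u$ it agrees with $g_{u-1}$ up to scalars. As $Y_v(u)$ commutes with $\PP$, comparison with \eqref{mutX} shows that $T_v(u+1)$ equals $g_u(X(v,u+1))$ up to $\PP$. The assertion on the $\hY$-variables of $\Sigma_{u+1}$ compares monomials in one cluster, so it can be checked at $t=1$. There it follows from \eqref{mutY} and \eqref{Y}. The step from $u$ to $u-1$ is the same argument reversed.
\end{proof}

\begin{lem}\label{lead}
At $t=1$, there is a monomial valuation for which the initial form of each $T(\xi)$ is $M(\xi)\prod_vX_v^{\gamma_v(\xi)}$, with $\gamma(\xi)\in\ZZ^V$. The vectors $\gamma(v,u)$ with $0\le u\le h$ are pairwise distinct.
\end{lem}

\begin{proof}
The exponent vectors of the $Y_v$ are linearly independent. So there is a monomial valuation $\nu$ with $\nu(Y_v(0))=\rho_v$ for $v\in V_1$ and $\nu(Y_v(1))=-\rho_v$ for $v\in V_0$. An induction using \eqref{Y} gives $\nu(Y_v(u))=-\rho_v\,s(u)$, where $s$ is $N$-periodic and
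$$s(u)=\frac{\sin\frac{(2u-1)\pi}{2h}}{\sin\frac{\pi}{2h}}\quad(1\le u\le h),\qquad s(h+u)=-\frac{\sin\frac{(2u-1)\pi}{2h'}}{\sin\frac{\pi}{2h'}}\quad(1\le u\le h').$$
Hence the first term of \eqref{T} has strictly smaller valuation than the second when $u\equiv1,\dots,h$ modulo $N$, and strictly larger valuation otherwise. This proves the first assertion, and shows that
$$\gamma(v,u-1)+\gamma(v,u+1)=\sum_w\Gamma_{wv}\gamma(w,u)\qquad(1\le u\le h).$$

Identify $\ZZ^V$ with the root lattice of $2-\Gamma$ by $\gamma(v,0)=-\alpha_v$ and $\gamma(w,1)=\alpha_w$. In the range considered, the recursion gives $\gamma(v,u+2)=\mathbf c\,\gamma(v,u)$, where $\mathbf c=\prod_{w\in V_1}s_w\prod_{v\in V_0}s_v$ is a Coxeter element. By \cite[VI, \S1.11, Proposition 33]{Bo}, the roots $-\alpha_v$ $(v\in V_0)$ and $\alpha_w$ $(w\in V_1)$ lie in distinct orbits of $\mathbf c$, each of cardinality $h$. The second assertion follows.
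\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that $x(\xi)=x(\xi')$ implies $\xi'\in\eta^\ZZ\xi$. This is a statement about the unit system, so we may exchange $\Gamma$ and $\Delta$ and assume $h\ge h'$. After translating $\xi'$ by a power of $\eta$, the two times differ by at most $N/2\le h$. After changing the origin of time, both lie in $[0,h]$. Lemma \ref{lead}, applied to the solution $x$, then gives $\xi=\xi'$. So $S=\Lambda/\langle\eta\rangle$ is a set of cluster variables, and Theorem \ref{pres} applies to it.

The valuation $\ord_{x(\xi)}$ is invariant under $\G$ and vanishes on $\PP$. By Lemma \ref{solve}, its value on the specialization of $T(\xi')$ is $-d(\xi,\xi')$. Hence $T(\xi)=T(\xi')$ implies $d(\xi,\xi')=-1$, so $x(\xi)=x(\xi')$ and $\xi'\in\eta^\ZZ\xi$.

(1) By \eqref{gu}, the image of $\Pi_k$ in $\G/H$ is $g_0^{-1}g_{kN}$. If $Z\circ\eta^k=Z$ and $\Pi_k=1$, then $g_{u+kN}\in g_uH$ for all $u$, and Lemma \ref{solve} gives $Y\circ\eta^k=Y$. Conversely, assume $Y\circ\eta^k=Y$ at $t=1$. Then $Z\circ\eta^k=Z$ by \eqref{Y}. By Lemma \ref{solve}, $g_0$ and $g_{kN}$ agree on $K^Y$, so $\Pi_k=1$ by Theorem \ref{pres}.

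(2) Assume $T\circ\eta^k=T$ at $t=1$. The two terms of \eqref{T} involve distinct monomials in variables which are algebraically independent over $\kk(\F_1,\dots,\F_f)$. So $p^\pm\circ\eta^k=p^\pm$. Then $Y\circ\eta^k=Y$ at $t=1$, and $\Pi_k=1$ by (1).

We may therefore assume, for both implications, that $p^\pm\circ\eta^k=p^\pm$ and $\Pi_k=1$. By Lemma \ref{solve}, for $\xi=(v,u)$ with $u\in\{0,1\}$ we have $T(\eta^k\xi)=\mu_vX_v$ with $\mu_v\in\PP$. By Lemma \ref{lead}, $\mu_v=M(\eta^k\xi)$. By uniqueness of the solution, $T\circ\eta^k=T$ if and only if all $\mu_v$ are $1$, and the same is true at $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{short}]
For $x\in S$, the relations \eqref{verma} allow a character $\chi_x:G(S)\to\kk^*$ with $\chi_x(e_x^a)=a$ and $\chi_x(e_y^a)=1$ for $y\ne x$. Each class $x$ occurs exactly $k$ times in $\Pi_k$. If $Z\circ\eta=Z$, then $\chi_x(\Pi_k)=Z(x)^k$, which gives (1).

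In (2), the conditions are sufficient by the first relation in \eqref{verma}. Conversely, let $\Pi_2=1$. The characters give $Z\circ\eta=Z^{-1}$, so that
$$\Pi_2=e_{x_1}^{a_1}\cdots e_{x_q}^{a_q}\,e_{x_1}^{1/a_1}\cdots e_{x_q}^{1/a_q}$$
with distinct $x_i$ and $a_i\ne1$. Lift this word to a regular path with product $w$, and put $w_1=s_{x_1,0}\cdots s_{x_q,0}$. Since $L_x$ commutes with $s_{y,0}$ for $y\ne x$, we have $w\in Lw_1Lw_1L$. By Proposition \ref{word}, $w\in L$, so $w_1^{-1}\in Lw_1L$.

Neither $w_1$ nor $w_1^{-1}$ has a left or right descent in $L$, and a double coset contains only one such element \cite[IV, \S1, Exercise 3]{Bo}. So $w_1=w_1^{-1}$. Two reduced words of the same element are related by braid moves, and only commutations apply to a word without repeated letters. Our two words are reverse to each other, so all the $s_{x_i,0}$ commute. This means that $d(x_i,x_j)=0$ for $i\neq j$.
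\end{proof}

\begin{proof}[Proof of Corollary \ref{rect}]
Condition (a) implies $p^\pm\circ\eta=p^\pm$, and is equivalent to it if $n,\ell\ge2$.

Assign arbitrary values to the corners. For each relation in (b), form the quotient of its left side by its right side. The defect at $(a,b)$ is the product of the quotients at the adjacent boundary points, those of the second line being inverted; the corner values cancel. So (b) implies $Z=1$. Conversely, let $Z=1$ and $n,\ell\ge2$. Then the relations which involve no corner hold, and the two relations involving a given corner prescribe the same value for it. So (b) holds.

By Theorems \ref{main} and \ref{short}, it remains to show that, under (a), the condition on $M$ is (c). Extend $M$ to the boundary by the values of $T$, and let $u\in\{0,1\}$. Multiplying the relations defining $M$ over a tilted rectangle, first in the plane where $b$ is fixed and then in the plane where the first coordinate is $h-a$, we get
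\begin{align*}
M_{a,b}(u)\,M_{h-a,b}(u+h)&=T_{0,b}(u+a)\,T_{h,b}(u+h-a),\\
M_{h-a,b}(u+h)\,M_{h-a,h'-b}(u+N)&=T_{h-a,0}(u+h+b)\,T_{h-a,h'}(u+N-b).
\end{align*}
By (a), the last product equals $T_{a,h'}(u-h'+b)\,T_{a,0}(u-b)$. As $M_{a,b}(u)=1$, the equality $M_{h-a,h'-b}(u+N)=1$ is exactly (c).
\end{proof}

\end{document}
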